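# Query complexity of spectral sums of large sparse matrices via best polynomial approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many adaptive row queries are needed to estimate $\frac1n\operatorname{tr}f(A)$ for an arbitrarily large symmetric matrix $A$ with $\|A\|\le1$ and $s\ge4$ off-diagonal nonzeros per row. Let $E_L(f)$ be the error of the best uniform approximation of $f$ by polynomials of degree $L$. For every continuous $f$, we prove unconditionally that accuracy below $E_{L-1}(f)/L$ requires $s^{\Omega(L)}$ queries. The known polynomial estimator attains any accuracy $\epsilon\ge2E_L(f)$ with $s^{O(L)}(1+\|f\|_\infty^2/\epsilon^2)$ queries. In particular, for condition number $\kappa$ and small $\epsilon\le\kappa^{-2}$, the normalized log-determinant has query complexity
$$s^{\Theta(\sqrt\kappa\,\log(1/\epsilon))}.$$
The lower bound turns the dual of best approximation into two moment-matched spectra, which are then hidden from adaptive exploration by a network of randomized Hadamard transforms.

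## 1 Introduction

Let $A$ be a real symmetric $n\times n$ matrix with $\|A\|\le1$ and at most $s$ off-diagonal nonzero entries in each row. A *query* names a row and returns the positions and values of its nonzero entries. The usual entry and neighbor queries can each be answered from one such query. For a continuous $f:[-1,1]\to\mathbb R$, we wish to estimate the *spectral sum*
$$F_f(A)=\frac1n\operatorname{tr}f(A).$$
The fundamental limit is
$$Q^*(f,\epsilon,s)\triangleq\sup_n\ \min\Big\{Q:\ \text{some $Q$-query algorithm has }\ \inf_A\mathbb P\big[|\hat F-F_f(A)|\le\epsilon\big]\ge\tfrac23\Big\},$$
where algorithms may be randomized and adaptive, and computation is free.

Spectral sums include log-determinants, traces of inverses, Schatten norms and partition functions. The natural estimator replaces $f$ by a polynomial $p$ and averages a few diagonal entries of $p(A)$. Its cost does not depend on $n$, but it is exponential in the degree of $p$. Such a cost is known to be necessary for a *prescribed entry* of $f(A)$. An average could be much easier, since the hard part of a matrix may occupy a negligible fraction of its rows. Our main result shows that the exponential cost is also necessary for the trace.

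Write $E_L(f)=\inf_{\deg p\le L}\max_{[-1,1]}|f-p|$.

**Theorem 1.** *Let $f$ be continuous, $\epsilon>0$ and $s\ge4$. Let $q$ be the largest power of two with $2q\le s$.*

*(a) If $L$ is a positive multiple of $4$ and $\epsilon<E_{L-1}(f)/L$, then*
$$Q^*(f,\epsilon,s)\ge\tfrac16\,q^{L/8-1}.$$

*(b) If $\epsilon\ge2E_L(f)$, then $Q^*(f,\epsilon,s)\le2s^{L/2}\lceil48\|f\|_\infty^2/\epsilon^2\rceil$.*

Since $q\ge s^{1/3}$, the bound in (a) is at least $s^{L/48}$ for $L\ge64$. To interpret the theorem, let $\deg_\epsilon(f)=\min\{L:E_L(f)\le\epsilon\}$ and $D=\min\{\deg_{\sqrt\epsilon}(f),\epsilon^{-1/2}\}$. If $\|f\|_\infty\le1$ and $D\ge64$, taking $L=4\lfloor D/4\rfloor$ in (a) gives
$$D\log s\ \lesssim\ \log Q^*(f,\epsilon,s)\ \lesssim\ \deg_{\epsilon/2}(f)\log s+\log\frac1\epsilon .$$
For the standard examples, the two sides have the same order.

**Corollary 1.** *There is an absolute constant $C$ such that the following hold for all $s\ge4$.*

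*(a) Let $\kappa\ge2$ and $\epsilon\le\min\{\kappa^{-2},1/C\}$. Over symmetric $M$ with sparsity $s$ and spectrum in $[1/\kappa,1]$, both $\frac1n\log\det M$ and $\frac1n\operatorname{tr}M^{-1}$ have query complexity $s^{\Theta(\sqrt\kappa\log(1/\epsilon))}$.*

*(b) For integer $p\ge C$ and $e^{-p}\le\epsilon\le p^{-3}$, the query complexity of $\frac1n\operatorname{tr}A^p$ is $s^{\Theta(\sqrt{p\log(1/\epsilon)})}$.*

Quantum algorithms for these quantities use a number of queries polynomial in $s$, $1/\epsilon$ and $\kappa$ or $p$ [CM18, LS20]. The corollary therefore gives unconditional exponential separations.

The construction also applies to unweighted graphs of constant degree.

**Theorem 2.** *Let $0<\epsilon\le1/12$. Given adaptive neighbor queries to a simple $4$-regular graph on $n$ vertices, each of the following tasks requires at least $\frac1{17}2^{1/(24\epsilon)}$ queries for success probability $2/3$, in the worst case over $n$:*

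*(a) estimating the spectral distribution of the normalized adjacency matrix to within $\epsilon$ in the Wasserstein distance $W_1$;*

*(b) estimating the rank of the adjacency matrix to within $\epsilon n$.*

Part (a) matches the $2^{O(1/\epsilon)}$ algorithm of [CKSV18].

### 1.1 Previous results

**Algorithms.** Polynomial approximation is a standard way to compute spectral sums [HMAS17]. Local versions, whose query cost is independent of $n$, appear in [CKSV18, CM18, EHL25]. Theorem 1(b) is this known method and is included for comparison.

**Single entries.** Andoni, Krauthgamer and Pogrow [AKP19] proved exponential lower bounds for one coordinate of the solution of a linear system. Montanaro and Shao [MS24] proved a lower bound exponential in the approximate degree for one entry of $f(A)$. They combine approximation duality, tridiagonal matrices and the Forrelation problem. Their hard computation starts from a single basis vector, which carries an exponentially small share of the normalized trace.

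**Traces.** Hardness for the one-clean-qubit class DQC1 is shown in [CM18, EHL25]. The closest work is by Ji, Li, Shao, Wang and Zhang [JLSWZ26], who link normalized traces to approximate degree through periodic Jacobi matrices and equioscillation. Their classical query lower bound assumes a conjecture on a trace version of Forrelation, as well as a condition on the errors $E_L(f)$. Theorem 1(a) needs neither assumption, at the cost of a factor $L$ in the accuracy (see Remark 1). We bypass their conjecture and do not prove it.

**Graphs.** Jin, Musco, Sidford and Singh [JMSS23] proved a $2^{\Omega(1/\epsilon)}$ bound for estimating the spectrum of a weighted graph from non-adaptive random walks, and left adaptive queries open. Peng, Wang, Yang and Yang [PWYY26] treated random walks on unweighted graphs, with a smaller exponent. An adaptive bound of order $2^{\Omega(1/\epsilon)}$ for unweighted graphs may also have been announced in 2026. We could not confirm this, so we claim no priority for the exponent in Theorem 2(a). Our main claim is Theorem 1(a), which concerns each individual $f$ and each sparsity.

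The 2026 papers are described from recollection, and no proof below depends on them.

### 1.2 Best polynomial approximation

We follow the strategy that Wu and Yang [WY16] used for entropy, which builds on [LNS99, CL11]; see also [JVHW15]. One approximation problem serves both directions. Its primal solution is an estimator. Its dual solution is a pair of measures with matching moments and separated functional values, from which one builds two indistinguishable priors.

Two obstacles arise for matrices.

1. The dual measures have unequal weights, whereas a trace weights all eigenvalues equally. Lemma 2 replaces them by uniform measures on $L$ points.
2. For Poisson samples, matching moments already makes testing hard. For adaptive queries it does not, because an algorithm can follow a long path in few steps. Proposition 1 supplies priors against which this is useless.

Proposition 1 uses the Feynman–Kitaev clock [KSV02], together with the random vertex names and the comparison with a tree from [CCD+03]. The new ingredient is a cyclic network in which every Hadamard transform is computed in its own secret basis.

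**Notations.** Logarithms are natural, and $\lesssim$ hides absolute constants. We write $T_j$ for the Chebyshev polynomials and $\varphi[x_0,\dots,x_L]$ for a divided difference. Throughout, $\tau\in\{+1,-1\}$ indexes the two hypotheses.

## 2 Cyclic Jacobi matrices

It is convenient to encode the two spectra in small matrices first. Given $L\ge3$ and real numbers $(d_t,w_t)_{t\in\mathbb Z_L}$, let $J_\tau$ be the symmetric matrix with
$$J_\tau(t,t)=d_t,\qquad J_\tau(t+1,t)=w_t\ \ (0\le t\le L-2),\qquad J_\tau(0,L-1)=\tau w_{L-1},$$
and zeros elsewhere. We call $(J_+,J_-)$ a *cyclic Jacobi pair*.

A closed walk detects $\tau$ only if it winds around the cycle. Hence the two spectra have the same first $L-1$ moments. The converse is classical [vM76, Fer80], and Appendix D gives a short proof.

**Lemma 1.** *Let $g_+,g_-$ be monic polynomials of degree $L\ge3$, each with $L$ distinct real roots. If $g_+-g_-$ is constant, they are the characteristic polynomials of a cyclic Jacobi pair.*

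## 3 Lower bound

Theorem 1(a) follows from two statements. The first says that the sign $\tau$ can be hidden in a large sparse matrix.

**Proposition 1.** *Let $q\ge2$ be a power of two, let $L=4m$, and let $(J_+,J_-)$ be a cyclic Jacobi pair of order $L$. There are random symmetric matrices $A_+,A_-$ of order $Lq^{2m}$, with at most $2q$ off-diagonal nonzeros per row, such that:*

*(i) $A_\tau$ has the eigenvalues of $J_\tau$, each repeated $q^{2m}$ times.*

*(ii) For every deterministic algorithm making at most $Q$ queries, $A_+$ and $A_-$ can be coupled so that their entries have equal absolute values, and the algorithm receives the same answers from both with probability at least $1-9Q^2q^{2-m}$.*

Suppose that no output is correct for both members of such a coupled pair. For each fixing of an algorithm's coins, its two success probabilities then sum to at most $1+9Q^2q^{2-m}$. Averaging over the coins, success probability $2/3$ forces
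$$Q\ge\tfrac16\,q^{m/2-1}.\tag{1}$$
Taking direct sums of copies of $A_\tau$ extends this to every dimension divisible by $Lq^{2m}$.

The second statement concerns moment matching with equal weights. Define
$$\mathcal F_L(f)\triangleq\sup\Big\{\frac1L\Big|\sum_{i=1}^Lf(y_i)-\sum_{i=1}^Lf(y_i')\Big|\ :\ \sum_iy_i^j=\sum_i(y_i')^j,\ \ j=1,\dots,L-1\Big\},$$
where each of $(y_i)$ and $(y_i')$ consists of $L$ distinct points of $[-1,1]$. By Newton's identities, the constraint says that $\prod_i(x-y_i)-\prod_i(x-y_i')$ is constant.

**Lemma 2.** *For every continuous $f$,*
$$\frac2LE_{L-1}(f)\le\mathcal F_L(f)\le2E_{L-1}(f).$$

If $\epsilon<E_{L-1}(f)/L$, Lemmas 1 and 2 give a cyclic Jacobi pair with $\|J_\pm\|\le1$ and $|F_f(J_+)-F_f(J_-)|>2\epsilon$. Proposition 1 and (1) then prove Theorem 1(a). Proposition 1 and Theorem 2 are proved in Appendix A, and Lemma 2 in Appendix C.

### 3.1 Construction of the priors

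We replace each site of the cycle by a large layer, and each edge by a sparse orthogonal matrix. The product of these matrices around the cycle will be $\tau I$.

Write $q=2^r$, $V=(\mathbb F_2^r)^m$ and $N=|V|=q^m$. For $1\le j\le m$ and $u,u'\in V$, set
$$h_j(u',u)=q^{-1/2}(-1)^{u_j\cdot u_j'}\,\mathbf 1\{u_l=u_l'\text{ for all }l\ne j\}.$$
Each $h_j$ is orthogonal, with $q$ nonzeros per row and column. Their product $h_m\cdots h_1$ is the Hadamard matrix $H(v,u)=N^{-1/2}(-1)^{u\cdot v}$, and $H^2=I$. We shall implement the identity
$$(I\otimes H)(H\otimes I)(I\otimes H)(H\otimes I)=I.\tag{2}$$

**Cells.** The vertex set is $\mathbb Z_L\times V\times V$, so a vertex has a *layer* and two *registers*. *Stage* $\sigma\in\{0,1,2,3\}$ consists of layers $\sigma m,\dots,(\sigma+1)m$, taken modulo $L$. Its *active* register is the first if $\sigma$ is even and the second if $\sigma$ is odd. The other register is *idle*.

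The *cell* $c=(\sigma,z)$ is the set of vertices of stage $\sigma$ with idle value $z$. The vertices in its first and last layers are its *ports*. Each port lies in exactly two cells, of consecutive stages. Every other vertex lies in one cell.

**Keys.** Each cell receives an independent uniform *key* $(G,a,b)\in GL(V)\times V\times V$, where $V$ is viewed as a vector space over $\mathbb F_2$. A vertex of $c$ in layer $\sigma m+j$ with active value $x$ has *local coordinates* $(j,u)$ and a sign $\gamma_c$, defined by
$$\begin{array}{lll}
j=0:& x=Gu+a,&\gamma_c=(-1)^{(Gu)\cdot b},\\
0<j<m:& x=u,&\gamma_c=1,\\
j=m:& x=G^{-\top}u+b,&\gamma_c=(-1)^{a\cdot x}.
\end{array}\tag{3}$$
In stage $3$, the signs for $j=m$ are also multiplied by $\tau$.

For $t=\sigma m+j-1$ with $1\le j\le m$, define a matrix $U_t$ from layer $t$ to layer $t+1$. Its entry from $(j-1,u)$ to $(j,u')$ within a cell $c$ of stage $\sigma$ is
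$$\gamma_c(j,u')\,h_j(u',u)\,\gamma_c(j-1,u),$$
and its other entries vanish. Each $U_t$ is orthogonal.

Let $B_\tau$ have diagonal blocks $d_tI$, block $w_tU_t$ in position $(t+1,t)$, and the transposed block in position $(t,t+1)$. Finally, draw independent uniform signs $\xi(p)$ for the vertices and a uniform bijection $\lambda$ from the vertices to $\{1,\dots,LN^2\}$. Set
$$A_\tau(\lambda(p),\lambda(p'))=\xi(p)\,\xi(p')\,B_\tau(p,p').$$

The construction has the two features required by Le Cam's method.

1. *Functional value separation.* Every cell computes $H$, whatever its key. By (2), the spectrum is exactly that of $J_\tau$.
2. *Indistinguishability.* Because the keys are independent, crossing a cell leads to an almost uniformly random cell of an adjacent stage. Until a birthday collision occurs, the explored cells form a forest, and on a forest $\tau$ can be absorbed into the signs $\xi$.

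## 4 Estimator via best polynomial approximation

Let $p_L$ be the best approximating polynomial of degree $L$. Draw $R$ independent uniform indices $i_1,\dots,i_R$ and output
$$\hat F=\frac1R\sum_{l=1}^Rp_L(A)_{i_li_l}.$$

**Proposition 2.** *This estimator uses at most $2Rs^{L/2}$ queries. Its bias is at most $E_L(f)$ and its variance is at most $4\|f\|_\infty^2/R$.*

Chebyshev's inequality with $R=\lceil48\|f\|_\infty^2/\epsilon^2\rceil$ gives Theorem 1(b). Appendix B proves Proposition 2 and Corollary 1.

**Remark 1.** The factor $L$ in Theorem 1(a) is not always lost. Take $d_t=0$ and $w_t=1/2$, so that $J_\tau$ has eigenvalues $\cos\theta$ with $e^{iL\theta}=\tau$. If $f=\sum_jc_jT_j$ with $\sum_j|c_j|<\infty$, then $F_f(J_+)-F_f(J_-)=2\sum_{j\text{ odd}}c_{jL}$. The same lower bound therefore holds for all $\epsilon<|\sum_{j\text{ odd}}c_{jL}|$. For example, estimating $\frac1n\operatorname{tr}T_L(A)$ to constant accuracy takes $s^{\Theta(L)}$ queries.

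**Remark 2.** We do not determine the constant in the exponent, nor whether the factor $L$ can be removed for every $f$. On unweighted graphs, some loss is unavoidable. The nonzero adjacency eigenvalues have a nonzero integer product, so at bounded degree only an $O(1/\log(1/\delta))$ fraction of them have modulus at most $\delta$ [Lüc94, Ele10]. Hence the spectral sum of $(1-|x|/\delta)_+$ can be estimated to constant accuracy at a cost bounded uniformly in $\delta$, although its approximate degree diverges as $\delta\to0$.

## Appendix A. Proof of the lower bound

### A.1 Proof of Proposition 1

**The spectrum.** For $x=Gu+a$ and $y=G^{-\top}v+b$, we have
$$x\cdot y=u\cdot v+(Gu)\cdot b+a\cdot y .$$
By (3), the product of the $m$ steps through a cell therefore has entry $H(y,x)$ from active value $x$ to active value $y$, with an extra factor $\tau$ in stage $3$. Now (2) gives $U_{L-1}\cdots U_0=\tau I$.

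Put $O_0=I$ and $O_t=U_{t-1}\cdots U_0$. Conjugation by $\operatorname{diag}(O_0,\dots,O_{L-1})$ turns $B_\tau$ into $J_\tau\otimes I$. This proves (i).

For (ii), put $K=3qQ$. We may assume $K^2\le N$, since otherwise the claim is empty. Call two vertices *neighbors* if some $U_t$ joins them. Each vertex has $2q$ neighbors. In local coordinates, the neighbor relation inside a cell does not depend on the key.

**Step 1: sampling on demand.** We generate the keys, $\lambda$ and $\xi$ while the algorithm runs. A vertex is *exposed* once its label and sign are drawn, and a cell is *open* once its key is drawn. Every cell containing an exposed vertex will be open. A query for row $i$ is processed by three rules.

- **(R1)** If no exposed vertex has label $i$, draw a stage $\sigma$, an idle value $z$, and local coordinates $(j,u)$ with $0\le j<m$, independently and uniformly. Open the cell $(\sigma,z)$ with a uniform key and call it a *root*. Expose its vertex $(j,u)$ with label $i$.
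- **(R2)** Expose, one at a time, the unexposed neighbors of the vertex labeled $i$. Give each a uniformly random unused label.
- **(R3)** Whenever (R1) or (R2) exposes a port $p$ of a cell $e$, open the other cell $c$ containing $p$ and call it a *child* of $e$. The idle value $z_c$ is the active value of $p$ in $e$, and the active value of $p$ in $c$ is $z_e$. Draw uniformly the matrix $G_c$, the shift ($a_c$ or $b_c$) for the side of $c$ not containing $p$, and the local coordinate $u$ of $p$ in $c$. Solve (3) for the remaining shift.

The key produced by (R3) is uniform. The vertex drawn in (R1) is uniform over all vertices, whatever the keys are.

A *collision* occurs if a rule asks to open a cell that is already open. At the first collision, or at the end of the run, we stop and draw all remaining variables from their conditional law. If the collision is in (R1), we first give label $i$ to the drawn vertex if it is unexposed, and to a uniform unexposed vertex otherwise. This procedure gives the keys and $\lambda$ their prescribed law.

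**Step 2: absorbing the signs.** Before the first collision, the open cells form a forest. Every exposed port joins a parent to a child, and each child is attached at exactly one port.

Set $\eta_c=1$ for a root. For a child $c$ attached to $e$ at $p$, set $\eta_c=\eta_e\gamma_e(p)\gamma_c(p)$. Then, for each exposed $p$, the product $\eta_c\gamma_c(p)$ is the same for all cells $c$ containing $p$.

When exposing $p$, draw a fresh uniform sign $\xi'(p)$ and put
$$\xi(p)=\xi'(p)\,\eta_c\,\gamma_c(p).$$
Thus $\xi(p)$ is a fresh uniform sign, as required. For exposed neighbors $p=(j-1,u)$ and $p'=(j,u')$ in a cell of stage $\sigma$, the corresponding entry of $A_\tau$ is
$$\xi'(p)\,\xi'(p')\,w_{\sigma m+j-1}\,h_j(u',u).\tag{4}$$
Neither $\tau$ nor any key appears in (4).

**Step 3: the coupling.** Name the cells by their order of opening. Let the *record* consist of the forest, the stage of each cell, and, for each exposed vertex, its label, its sign $\xi'$ and its local coordinates in the cells containing it.

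By (4), the record determines the answers to the queries. Before a collision, the rules update the record without reference to $\tau$, the keys or the idle values. We may therefore run the rules on the record alone for all $Q$ queries, creating a new abstract cell whenever a rule asks for one. At most $(2q+2)Q\le K$ cells are created.

Independently of the record, draw a uniform idle value for each root. For each cell $c$, also draw the freely chosen part $\theta_c$ of its key. For a root this is the whole key, and for a child it is $G_c$ and one shift. These variables determine all keys and idle values recursively.

Until two abstract cells receive the same stage and idle value, this process coincides with that of Step 1. Use the same record and hidden variables for both values of $\tau$, and the same remaining keys and labels in the final completion. Then $|A_+|=|A_-|$ entrywise, and the answers agree unless a collision occurs.

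**Step 4: the collision probability.** Condition on the complete record. Let $c\ne c'$ be abstract cells of the same stage, with $c'$ at least as deep in the forest as $c$. We claim that
$$\mathbb P[z_c=z_{c'}]\le\frac1{N-1}.\tag{5}$$

If $c'$ is a root, so is $c$, and their idle values are independent and uniform. Otherwise, let $e$ be the parent of $c'$, and let $u$ be the local coordinate in $e$ of the port where $c'$ is attached. There are two cases.

*Case 1: $c$ is also a child of $e$.* Since $\sigma+1\not\equiv\sigma-1\pmod4$, the two children are attached on the same side of $e$, at different ports. The maps in (3) are injective, so $z_c\ne z_{c'}$.

*Case 2: $c$ is not a child of $e$.* By the choice of depths, $c$ is not a proper descendant of $e$. So $z_c$ does not depend on $\theta_e$. Condition on all hidden variables except $\theta_e$.

- If $e$ is a root, or if $c'$ is attached on the side of $e$ opposite to the parent of $e$, then $z_{c'}$ includes a freely drawn shift. It is therefore uniform on $V$.
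- Otherwise, $e$ is attached to its parent $e_0$ on the same side, at a local coordinate $u_0\ne u$. By (3), $z_{c'}$ equals $z_{e_0}+G_e(u+u_0)$ or $z_{e_0}+G_e^{-\top}(u+u_0)$. Both are uniform on $V\setminus\{z_{e_0}\}$.

This proves (5). A union bound shows that the collision probability is at most $\binom K2/(N-1)\le K^2/N=9Q^2q^{2-m}$. ∎

### A.2 Proof of Theorem 2

Let $m=\lfloor1/(12\epsilon)\rfloor$ and $L=4m$, so that $\epsilon\le1/(3L)$. Use the construction with $q=2$, $d_t=0$ and $w_t=\sqrt2$. Then $A_\tau$ has zero diagonal and exactly four entries $\pm1$ in each row. Its eigenvalues are $2\sqrt2\cos\theta$, with $\theta$ uniform over the solutions of $e^{iL\theta}=\tau$.

Form the $2$-lift [BL06]. Its vertices are the pairs $(i,\zeta)$ with $\zeta=\pm1$, and $(i,\zeta)$ is joined to $(j,\zeta A_\tau(i,j))$ whenever $A_\tau(i,j)\ne0$. This graph is simple and $4$-regular, and one row of $A_\tau$ answers any neighbor query.

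Splitting functions into their even and odd parts in $\zeta$ shows that the spectrum of the lift is the union of the spectra of $|A_\tau|$ and $A_\tau$. Under the coupling, the first half is the same for both values of $\tau$.

(a) The two laws of $\cos\theta$ are supported on alternate points of $\{\cos(\pi j/L)\}_{j=0}^L$. Their masses are $1/L$ at $\pm1$ and $2/L$ at the other points. Their distribution functions thus differ by $\pm1/L$ almost everywhere on $[-1,1]$, and their $W_1$ distance is $2/L$. After normalization, the spectral distributions of the two lifts are at distance
$$\frac12\cdot\frac{2\sqrt2}4\cdot\frac2L=\frac1{\sqrt2\,L}>2\epsilon .$$

(b) Since $4$ divides $L$, the values $\theta=\pm\pi/2$ occur for $\tau=+1$ but not for $\tau=-1$. The ranks of the lifts therefore differ by a fraction $1/L>2\epsilon$ of the number of vertices.

In both cases, (1) gives $Q\ge\frac162^{m/2-1}\ge\frac1{17}2^{1/(24\epsilon)}$. ∎

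## Appendix B. Proof of the upper bound and the corollary

*Proof of Proposition 2.* The entry $p_L(A)_{ii}$ is a sum over closed walks from $i$ of length at most $L$. These walks stay within distance $\lfloor L/2\rfloor$ of $i$, so it suffices to read $\sum_{j\le L/2}s^j\le2s^{L/2}$ rows.

The estimator has mean $F_{p_L}(A)$, which is within $E_L(f)$ of $F_f(A)$. Finally, $|p_L(A)_{ii}|\le\|p_L\|_\infty\le2\|f\|_\infty$, which gives the variance bound. ∎

*Proof of Corollary 1.* If $f=\sum_jc_jT_j$, orthogonality and truncation give
$$E_{L-1}(f)\ge\tfrac12|c_j|\quad(j\ge L\ge1),\qquad E_L(f)\le\sum_{j>L}|c_j|.\tag{6}$$
Write $y=\log(1/\epsilon)$. Choosing $C$ large ensures $L\ge64$ in both applications of Theorem 1(a) below.

(a) Write $M=\big((\kappa+1)I-(\kappa-1)A\big)/(2\kappa)$, which preserves sparsity and row access. Put $\rho=\frac{\sqrt\kappa+1}{\sqrt\kappa-1}$, so that $2/\sqrt\kappa\le\log\rho\le3/\sqrt\kappa$. As functions of $A$, the logarithm and the inverse of $M$ have the expansions
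$$\text{const}-2\sum_{j\ge1}\frac{T_j}{j\rho^j}\qquad\text{and}\qquad\sqrt\kappa\Big(1+2\sum_{j\ge1}\frac{T_j}{\rho^j}\Big).$$
Both functions are bounded by $\kappa$ in absolute value. By (6), both satisfy $E_{L-1}\ge1/(L\rho^L)$ and $E_L\le\kappa\rho^{-L}$.

Theorem 1(b) with $L=\lceil\frac12\sqrt\kappa\log(2\kappa/\epsilon)\rceil$ gives the upper bound. For the lower bound, let $L$ be the largest multiple of $4$ not exceeding $\sqrt\kappa\,y/12$. Then $\rho^L\le e^{y/4}$ and $L^2\le e^{y/2}y^2/144<e^{3y/4}$. Hence $E_{L-1}/L>\epsilon$, and Theorem 1(a) applies.

(b) Let $S_p$ be a sum of $p$ independent uniform signs. Then $x^p=\mathbb E\,T_{|S_p|}(x)$ (see [SV14]). By (6) and Hoeffding's inequality, $E_L\le2e^{-L^2/(2p)}$. Since $y\le\sqrt{py}$, this gives the upper bound.

For the lower bound, let $L$ be the largest multiple of $4$ with $L+1\le\sqrt{py}/2$. Choose $j\in\{L,L+1\}$ with the parity of $p$. The standard lower bound on binomial probabilities gives $\mathbb P[S_p=j]\ge e^{-j^2/p}/(p+1)$. Also $L(p+1)\le p^2\le e^{2y/3}$. Thus (6) yields $E_{L-1}/L\ge e^{-y/4-2y/3}>\epsilon$. ∎

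## Appendix C. Moment matching with equal weights

*Proof of Lemma 2.* The upper bound follows by subtracting the best polynomial of degree $L-1$ from $f$.

For the lower bound, assume $E=E_{L-1}(f)>0$. By Chebyshev's alternation theorem, the error of the best approximation takes the values $\pm E$, with alternating signs, at some points $x_0<\dots<x_L$. Put
$$v_i=\prod_{j\ne i}(x_i-x_j)^{-1},\qquad\varphi[\mathbf x]=\sum_iv_i\varphi(x_i).$$
This divided difference vanishes on polynomials of degree less than $L$ and equals $1$ on monic polynomials of degree $L$. The $v_i$ alternate in sign and sum to zero. With $W=\frac12\sum_i|v_i|$, it follows that
$$|f[\mathbf x]|=2WE.\tag{7}$$
Up to normalization, the $v_i$ are the dual weights used in [WY16]. We pass to equal weights by averaging over interlacing configurations.

**A simplex of polynomials.** Let $\mathcal S$ be the set of monic polynomials $g$ of degree $L$ with one root $z_i$ in each interval $(x_{i-1},x_i)$. View $\mathcal S$ as a subset of $\mathbb R^L$ through the coefficients.

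We have $g\in\mathcal S$ if and only if $v_ig(x_i)>0$ for all $i$. These $L+1$ numbers sum to one and are affine coordinates for $g$. So $\mathcal S$ is an open simplex.

Let $\mathsf V$ be the volume of $\mathcal S$, and let $\mathsf A$ be the $(L-1)$-dimensional volume of its projection along the constant coefficient. For small $t>0$, the set $\{g\in\mathcal S:g+t\in\mathcal S\}$ is a simplex of volume $(1-tW)^L\mathsf V$. The rest of $\mathcal S$ has volume $\int\min(t,\ell)$, where the integral is over the projection and $\ell$ is the length of the chord. Dividing by $t$ and letting $t\to0$ gives
$$\mathsf A=LW\mathsf V.\tag{8}$$

**Integration along chords.** Define
$$\Phi(g)=\sum_i\varphi(z_i),\qquad\Gamma(\varphi)=\sup\{|\Phi(g+t)-\Phi(g)|:g,\,g+t\in\mathcal S\}.$$
For $\varphi\in C^1$,
$$\frac{d}{dt}\Phi(g+t)\Big|_{t=0}=-\sum_i\frac{\varphi'(z_i)}{g'(z_i)}=-\varphi'[z_1,\dots,z_L].$$

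We integrate this over $\mathcal S$ by the change of variables behind the Dixon–Anderson integral [And91]. The Jacobian from roots to coefficients is, in absolute value, the Vandermonde determinant $\Delta(\mathbf z)$. Also,
$$\Delta(\mathbf z)\,\varphi'[z_1,\dots,z_L]=\det\big(1,z_i,\dots,z_i^{L-2},\varphi'(z_i)\big)_{i=1}^L .$$
Integrating row $i$ over $(x_{i-1},x_i)$ gives
$$\int_{\mathcal S}\varphi'[z_1,\dots,z_L]\,dg=\frac{\det\big(1,x_i,\dots,x_i^{L-1},\varphi(x_i)\big)_{i=0}^L}{(L-1)!}=\frac{\Delta(\mathbf x)}{(L-1)!}\,\varphi[\mathbf x].$$
The choice $\varphi(x)=x^L$ shows that $\Delta(\mathbf x)/(L-1)!=L\mathsf V$.

On the other hand, the integral along each chord is at most $\Gamma(\varphi)$ in absolute value. Therefore $L\mathsf V|\varphi[\mathbf x]|\le\Gamma(\varphi)\mathsf A$, and (8) gives
$$\Gamma(\varphi)\ge|\varphi[\mathbf x]|/W .$$
Both sides are continuous in the uniform norm, so the inequality holds for $\varphi=f$. By (7), $\Gamma(f)\ge2E$. The roots of $g$ and $g+t$ form a feasible pair for $\mathcal F_L(f)$, and hence $\mathcal F_L(f)\ge2E/L$. ∎

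## Appendix D. Cyclic Jacobi matrices with prescribed spectra

*Proof of Lemma 1.* Let $\chi=g_+'/L=g_-'/L$. Its roots $\mu_1,\dots,\mu_{L-1}$ are simple and strictly interlace the roots of each $g_\tau$. Partial fractions give
$$\frac{g_\tau(x)}{\chi(x)}=x-d_0-\sum_k\frac{\rho_{\tau,k}^2}{x-\mu_k},\qquad\rho_{\tau,k}=\sqrt{-\frac{g_\tau(\mu_k)}{\chi'(\mu_k)}}>0 .$$
The number $d_0$ does not depend on $\tau$, because $g_+-g_-$ is constant.

Put $\alpha=(\rho_++\rho_-)/2$, $\beta=(\rho_+-\rho_-)/2$ and $D=\operatorname{diag}(\mu_k)$. By the Schur complement formula, $g_\tau$ is the characteristic polynomial of
$$\begin{pmatrix}d_0&(\alpha+\tau\beta)^\top\\ \alpha+\tau\beta&D\end{pmatrix}.\tag{9}$$

The entries of $\alpha$ are positive and the $\mu_k$ are distinct. So Gram–Schmidt applied to $\alpha,D\alpha,\dots,D^{L-2}\alpha$ yields an orthonormal basis $e_1,\dots,e_{L-1}$. In this basis $D$ is tridiagonal, and $\alpha$ is a multiple of $e_1$.

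Moreover, $\alpha_k\beta_k=c/\chi'(\mu_k)$ with the constant $c=(g_--g_+)/4$. Hence
$$\beta^\top D^j\alpha=c\sum_k\frac{\mu_k^j}{\chi'(\mu_k)}=0\qquad(0\le j\le L-3),$$
so $\beta$ is a multiple of $e_{L-1}$. In the new basis, (9) has the form $J_\tau$. ∎
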